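\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}

\title{A short proof of the curve criterion for Zygmund classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Rainer showed that membership in the local Zygmund class $\cZ^{m,1}$ can be tested along smooth curves.
  We give a short, self-contained proof of both directions of this theorem, without induction on $m$.
  A bound on one finite difference passes from the curves to the function,
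  and a dyadic series expansion passes from the function to the curves.
  The same argument gives Boman's theorem for the classes $\cC^{m,\alpha}$.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a short proof of the following theorem of Rainer \cite[Theorem~1.1]{Rainer22}.

\begin{theorem} \label{thm:Z}
  For every $m \in \N$, every open set $U \subseteq \R^d$, and every function $f : U \to \R$,
  these two statements are equivalent:
  \begin{enumerate}
    \item $f \circ c \in \cZ^{m,1}(\R)$ whenever $c \in \cC^\infty(\R,U)$.
    \item $f \in \cZ^{m,1}(U)$.
  \end{enumerate}
\end{theorem}

Here a continuous function $g$ lies in $\cZ^{0,1}(U)$ if each compact set $K \subseteq U$ admits a constant $C$ with
\[
  |g(x+h) - 2g(x) + g(x-h)| \le C|h| \quad \text{ whenever } x,\, x \pm h \in K.
\]
The local \emph{Zygmund class} $\cZ^{m,1}(U)$ is formed by the $\cC^m$-functions
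whose partial derivatives of order $m$ lie in $\cZ^{0,1}(U)$.
Requiring instead that $|g(x+h)-g(x)| \le C|h|^\alpha$ for $x,x+h \in K$
leads to the local \emph{H\"older--Lipschitz class} $\cC^{m,\alpha}(U)$.
For these classes the criterion goes back to Boman \cite{Boman67}.

\begin{theorem} \label{thm:H}
  For each $\alpha \in (0,1]$, Theorem~\ref{thm:Z} remains true with $\cC^{m,\alpha}$ in place of $\cZ^{m,1}$.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:Z} that we know of is the one in \cite{Rainer22}.
Following the treatment of the Lipschitz case in \cite[Section~4.3]{FK88} and \cite[Section~12]{KM97},
it shows that the first derivatives of $f$ satisfy (1) with $m-1$ in place of $m$.
This induction step involves a reduction to two variables, a special Taylor formula for Zygmund functions,
and a Vandermonde system. It also relies on Theorem~\ref{thm:H} and on
the description of Zygmund spaces by finite differences, quoted from \cite{Krantz83}.
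The implication (2) $\Rightarrow$ (1) is deduced from separate composition theorems.

We avoid the induction by working with the single estimate
\begin{equation} \label{eq:key}
  |\Delta_h^{m+2} f(x)| \le C |h|^{m+1}, \quad h \in \R^d \text{ small}.
\end{equation}
It involves no derivatives, only values of $f$ at collinear points.
If it fails near some point, it therefore fails along a smooth curve that runs through a sequence of bad segments.
If it holds, mollification expands $f$ in a dyadic series of smooth functions, and this series shows that $f \in \cZ^{m,1}$.
Composing the same series with a curve, term by term, gives the converse implication.
All of this is proved below from elementary calculus.

The tools are classical.
Proposition~\ref{prop:char} is a local form of well-known descriptions of the Zygmund spaces;
see \cite[Theorem~6.1]{Krantz83} and \cite[Lemma~2.1]{CLN}.
Its proof combines a kernel of Jackson--Stechkin type (cf.\ \cite[Chapter~7]{DL93}),
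a standard identity for commuting approximation operators (cf.\ \cite{BS72}),
and the dyadic summation of Bernstein and Zygmund \cite{Zygmund45}.
The idea of extracting uniform information along lines from a test curve is Boman's,
and Lemma~\ref{lem:curve} is a special case of the general curve lemma \cite[12.2]{KM97}.
The argument for Proposition~\ref{prop:test} is the one used for $m=0$ in \cite[Lemma~3.3]{Rainer22};
cf.\ \cite[Lemma~12.7]{KM97}.
Our contribution is to observe that this argument applies to differences of any order,
and that one local mollification lemma then settles both implications.

The function classes are described in Section~\ref{sec:classes}.
Theorem~\ref{thm:Z} is proved in Section~\ref{sec:proofZ}.
Section~\ref{sec:proofH}, which is not needed for that proof, adds Theorem~\ref{thm:H}.

\subsection*{Notation}
Throughout, $0 \in \N$, the set $U \subseteq \R^d$ is open, and $B(a,r)$ is the open ball with center $a$ and radius $r$.
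For $\gamma \in \N^d$ we write $f^{(\gamma)} = \partial^\gamma f$.
Results of \cite{Rainer22} are numbered as in the arXiv version.

\section{Zygmund classes} \label{sec:classes}

\subsection{Finite differences}

For $h \in \R^d$ let $\Delta_h f(x) := f(x+h)-f(x)$, so that
\[
  \Delta_h^k f(x) = \sum_{i=0}^k (-1)^{k-i} \binom{k}{i} f(x+ih).
\]
Suppose that $f \in \cC^m(U)$, $p \in \N$, and the segment from $x$ to $x+(m+p)h$ lies in $U$.
Applying the fundamental theorem of calculus $m$ times gives
\begin{equation} \label{eq:int}
  \Delta_h^{m+p} f(x)
  = \sum_{|\gamma|=m} \frac{m!}{\gamma!}\, h^\gamma
    \int_{[0,1]^m} \Delta_h^p f^{(\gamma)}\big(x+(t_1+\cdots+t_m)h\big)\, dt,
\end{equation}
with no integration if $m=0$.

\subsection{Two auxiliary classes}

Let $k \ge 1$ be an integer and $s>0$.
We write $f \in \cD^{k,s}(U)$ if $f$ is continuous and for each $a \in U$ there are $r,C>0$ such that
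\begin{equation} \label{eq:D}
  |\Delta_h^k f(x)| \le C|h|^s \quad \text{ for } |x-a|<r,\ |h|<r.
\end{equation}
It is understood that $B(a,(k+1)r) \subseteq U$. We have
\begin{equation} \label{eq:zero}
  \cZ^{0,1}(U) = \cD^{2,1}(U) \quad \text{ and } \quad \cC^{0,\alpha}(U) = \cD^{1,\alpha}(U).
\end{equation}
For the inclusions ``$\subseteq$'', take $K$ to be a closed ball.
Conversely, covering a compact set $K$ by finitely many balls $B(a,r)$ gives the required bound for all sufficiently small $h$.
For the remaining $h$ it holds because the function is bounded on $K$.

We write $f \in \cS^s(U)$ if for each $a \in U$ there are a ball $B = B(a,r) \subseteq U$
and functions $u_j \in \cC^\infty(B)$ such that, on $B$,
\begin{equation} \label{eq:S}
  f = \sum_{j=0}^\infty u_j \quad \text{ and } \quad
  |u_j^{(\gamma)}| \le C_\gamma\, 2^{j(|\gamma|-s)} \quad \text{ for all } j \in \N,\ \gamma \in \N^d,
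\end{equation}
where $C_\gamma$ does not depend on $j$.
For $|\gamma|<s$ the series $\sum_j u_j^{(\gamma)}$ converges uniformly.
So $f$ is $\cC^m$ for every integer $m<s$, and its derivatives up to that order may be computed termwise.

\begin{lemma} \label{lem:series}
  $\cD^{k,s}(U) \subseteq \cS^s(U)$.
\end{lemma}

\begin{proof}
  Let $f \in \cD^{k,s}(U)$ and $a \in U$.
  Only the values of $f$ near $a$ matter, so after multiplying by a cutoff function we may regard $f$
  as a continuous function on $\R^d$.
  Choose $r$ so small that the inequality in \eqref{eq:D} holds for $|x-a|<2r$ and $|h|<r$.
  Take $\varphi \in \cC_c^\infty(B(0,r/k))$ with $\int \varphi = 1$ and put
  \[
    \psi(y) := \sum_{i=1}^k (-1)^{i-1} \binom{k}{i}\, i^{-d} \varphi(y/i),
    \qquad \psi_j(y) := 2^{jd}\psi(2^j y), \quad j \in \N.
  \]
  Every $\psi_j$ is supported in $B(0,r)$.
  A change of variables in each summand shows that the error $e_j := f - \psi_j * f$ is an average of differences:
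  \[
    e_j(x) = \sum_{i=0}^k (-1)^i \binom{k}{i} \int f(x - i2^{-j}y)\varphi(y)\,dy
    = (-1)^k \int \Delta^k_{-2^{-j}y} f(x)\, \varphi(y)\,dy.
  \]
  Hence $|e_j| \le C' 2^{-js}$ on $B(a,2r)$, with $C'$ independent of $j$.

  Let $u_0 := \psi_0 * f$ and $u_j := \psi_j * f - \psi_{j-1} * f$ for $j \ge 1$.
  These functions are smooth on $\R^d$, and their sum is $f$ on $B(a,r)$ because $e_j \to 0$ there.
  Since convolutions commute,
  \[
    u_j = \psi_j * e_{j-1} - \psi_{j-1} * e_j, \quad j \ge 1.
  \]
  We let the derivatives fall on the kernels, which satisfy
  $\|\psi_j^{(\gamma)}\|_{L^1} = 2^{j|\gamma|}\|\psi^{(\gamma)}\|_{L^1}$. On $B(a,r)$ this gives
  \[
    |u_j^{(\gamma)}| \le (2^s+1)\, C'\, \|\psi^{(\gamma)}\|_{L^1}\, 2^{j(|\gamma|-s)}, \quad j \ge 1.
  \]
  Each derivative of $u_0$ is bounded on $B(a,r)$ as well, so \eqref{eq:S} holds.
\end{proof}

\subsection{Zygmund classes in terms of differences and series}

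\begin{proposition} \label{prop:char}
  $\cZ^{m,1}(U) = \cD^{m+2,m+1}(U) = \cS^{m+1}(U)$ for all $m \in \N$.
\end{proposition}

\begin{proof}
  The first class is contained in the second by \eqref{eq:zero} and \eqref{eq:int} with $p=2$.
  The second is contained in the third by Lemma~\ref{lem:series}.

  Now let $f \in \cS^{m+1}(U) \subseteq \cC^m(U)$, take $B$ and $u_j$ as in \eqref{eq:S}, and let $|\gamma|=m$.
  On $B$ the function $u_j^{(\gamma)}$ is $O(2^{-j})$ and its second derivatives are $O(2^j)$.
  Thus $|\Delta_h^2 u_j^{(\gamma)}(x)| \le C \min\{2^j|h|^2, 2^{-j}\}$ if $x,x+2h \in B$.
  For $h \ne 0$, summation over $j$ yields
  \[
    |\Delta_h^2 f^{(\gamma)}(x)|
    \le C \sum_{2^j|h| \le 1} 2^j |h|^2 + C \sum_{2^j|h|>1} 2^{-j} \le 4C|h|.
  \]
  By \eqref{eq:zero}, $f \in \cZ^{m,1}(U)$.
\end{proof}

\begin{remark}
  The case $d=1$ shows that the additional bound on the difference quotient of order $m$ in
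  \cite[Theorem~2.4]{Rainer22} is redundant, a possibility raised in \cite[Remark~2.5]{Rainer22}.
\end{remark}

\section{Regularity along smooth curves} \label{sec:curves}

\subsection{From the function to the curves}

\begin{lemma} \label{lem:comp}
  If $f \in \cS^s(U)$ and $c \in \cC^\infty(\R,U)$, then $f \circ c \in \cS^s(\R)$.
\end{lemma}

\begin{proof}
  Given $t \in \R$, take an expansion \eqref{eq:S} on a ball $B$ around $c(t)$,
  and a bounded open interval $I$ centered at $t$ with $c(I) \subseteq B$.
  Then $f \circ c = \sum_j u_j \circ c$ on $I$.
  By the chain rule, $(u_j \circ c)^{(\ell)}$ is a linear combination of the functions $u_j^{(\gamma)} \circ c$ with $|\gamma| \le \ell$.
  The coefficients are bounded on $I$ and independent of $j$.
  So $(u_j \circ c)^{(\ell)} = O(2^{j(\ell-s)})$ uniformly on $I$.
\end{proof}

\subsection{A test curve}

Put $t_n := 4^{-n}$ and $\delta_n := 2^{-n^2}$.

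\begin{lemma} \label{lem:curve}
  Let $a \in U$, and let $x_n,v_n \in \R^d$ satisfy $|x_n-a| \le \delta_n$ and $|v_n| \le \delta_n$ for all large $n$.
  Then there is $c \in \cC^\infty(\R,U)$ such that $c(0)=a$ and, for all large $n$,
  \[
    c(t_n+t) = x_n + t v_n \quad \text{ for } 0 \le t \le t_n.
  \]
\end{lemma}

\begin{proof}
  Choose a smooth function $\chi$ that is supported in $(\frac34,3)$ and equals $1$ on $[1,2]$. The curves
  \[
    c_n(t) := \chi(t/t_n)\,\big(x_n - a + (t-t_n)v_n\big)
  \]
  are supported in the disjoint intervals $(3t_{n+1},3t_n)$.
  For each $\ell \in \N$ we have $\sup |c_n^{(\ell)}| = O(4^{n\ell}\delta_n)$, which is summable in $n$.
  So, for large $N$, the curve $c := a + \sum_{n \ge N} c_n$ is smooth, stays in $U$, and has the stated values.
\end{proof}

\subsection{From the curves to the function}

\begin{proposition} \label{prop:test}
  Let $f : U \to \R$ be a function with $f \circ c \in \cD^{k,s}(\R)$ for every $c \in \cC^\infty(\R,U)$.
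  Then $f \in \cD^{k,s}(U)$.
\end{proposition}

\begin{proof}
  Fix $a \in U$. If $f$ were discontinuous at $a$, we could find points $x_n \in U$ with $|x_n-a| \le \delta_n$
  and $\inf_n |f(x_n)-f(a)|>0$.
  For the curve of Lemma~\ref{lem:curve} with $v_n=0$, the function $f \circ c$ would be discontinuous at $0$.
  So $f$ is continuous.

  Suppose that \eqref{eq:D} holds at $a$ for no choice of $r$ and $C$.
  Taking $r = \delta_n^2$ and $C = n\delta_n^{-s}$ for large $n$, we obtain $x_n$ and $h_n \ne 0$ with
  \[
    |x_n-a| < \delta_n^2, \qquad |h_n| < \delta_n^2, \qquad
    |\Delta_{h_n}^k f(x_n)| > n \tau_n^s, \quad \text{ where } \tau_n := |h_n|/\delta_n.
  \]
  The vectors $v_n := h_n/\tau_n$ have length $\delta_n$. Let $c$ be the corresponding curve of Lemma~\ref{lem:curve}.
  For large $n$ we have $k\tau_n < k\delta_n \le t_n$, and so $c(t_n + i\tau_n) = x_n + ih_n$ for $0 \le i \le k$. Therefore
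  \[
    |\Delta_{\tau_n}^k (f \circ c)(t_n)| = |\Delta_{h_n}^k f(x_n)| > n\tau_n^s.
  \]
  Since $t_n \to 0$ and $\tau_n \to 0$, this contradicts \eqref{eq:D} for $f \circ c$ at the point $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z}} \label{sec:proofZ}

By Proposition~\ref{prop:char}, the classes $\cZ^{m,1}$, $\cD^{m+2,m+1}$, and $\cS^{m+1}$ coincide, both on $U$ and on $\R$.
Thus (1) $\Rightarrow$ (2) is Proposition~\ref{prop:test}, and (2) $\Rightarrow$ (1) is Lemma~\ref{lem:comp}. \qed

\subsection{Proof of Theorem~\ref{thm:H}} \label{sec:proofH}

Let $f \in \cC^{m,\alpha}(U)$ and $c \in \cC^\infty(\R,U)$.
Then $(f \circ c)^{(m)}$ is a linear combination, with smooth coefficients,
of the locally $\alpha$-H\"older functions $f^{(\gamma)} \circ c$, $|\gamma| \le m$. Hence $f \circ c \in \cC^{m,\alpha}(\R)$.

The converse follows from Proposition~\ref{prop:test} once we show that, for all open sets $U$,
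\[
  \cC^{m,\alpha}(U) = \cD^{m+1,m+\alpha}(U).
\]
The inclusion ``$\subseteq$'' comes from \eqref{eq:zero} and \eqref{eq:int} with $p=1$.
So let $f \in \cD^{m+1,m+\alpha}(U)$. By Lemma~\ref{lem:series}, $f \in \cS^{m+\alpha}(U) \subseteq \cC^m(U)$.

If $\alpha<1$, we sum as in Proposition~\ref{prop:char}. For $|\gamma|=m$, $h \ne 0$, and $x,x+h \in B$,
\[
  |\Delta_h f^{(\gamma)}(x)|
  \le C \sum_{2^j|h| \le 1} 2^{j(1-\alpha)}|h| + C \sum_{2^j|h|>1} 2^{-j\alpha} \le C'|h|^\alpha.
\]

If $\alpha=1$, let $a$, $r$, and $C$ be as in \eqref{eq:D}.
For $0<\varepsilon<r/2$, let $f_\varepsilon$ be the convolution of $f$ with a nonnegative smooth kernel
of integral $1$ supported in $B(0,\varepsilon)$.
Then $|\Delta_h^{m+1} f_\varepsilon(x)| \le C|h|^{m+1}$ for $x \in B(a,r/2)$ and $|h|<r$.
Replace $h$ by $th$, divide by $t^{m+1}$, and let $t \downarrow 0$. This gives
\[
  \Big| \sum_{|\beta|=m+1} \frac{(m+1)!}{\beta!}\, f_\varepsilon^{(\beta)}(x)\, h^\beta \Big| \le C
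  \quad \text{ for } |h| \le 1.
\]
All norms on the space of polynomials of degree at most $m+1$ are equivalent,
so the coefficients $f_\varepsilon^{(\beta)}(x)$ are bounded independently of $\varepsilon$ and $x \in B(a,r/2)$.
For $|\gamma|=m$ the functions $f_\varepsilon^{(\gamma)}$ thus have a common Lipschitz constant on this ball,
and it passes to their limit $f^{(\gamma)}$ as $\varepsilon \to 0$.

In both cases $f \in \cC^{m,\alpha}(U)$ by \eqref{eq:zero}. \qed

\end{document}
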